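# Every finite abelian group on two generators is the Mordell–Weil group of an elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosman, Bruin, Dujella and Najman showed that each torsion group of an elliptic curve over a quadratic field occurs both with rank 0 and with positive rank, and proved similar results in degrees 3 and 4. We extend this from their finite list to all groups ℤ/m × ℤ/n, each in infinitely many degrees. For rank 0 we give an explicit field of degree polynomial in n. If the group has even order, every even rank occurs. All results are unconditional.

## 1. Known results and new results

The torsion subgroup of an elliptic curve over a number field has the form T = ℤ/m × ℤ/n with m | n. We ask which ranks can accompany a given T.

**Known results.** Bosman, Bruin, Dujella and Najman [BBDN] proved the following. If d ≤ 4 and T occurs infinitely often in degree d, then T occurs in degree d with rank 0. It also occurs with positive rank, except possibly for (d,T) = (4, ℤ/22). Their proof computes examples and covers 38 groups, of order at most 36.

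Torsion groups have since been classified in all degrees up to 6; see [Na] and its references. If one prescribes the field but not the torsion, then rank 0 occurs by Mazur–Rubin [MR], rank 1 by Koymans–Pagano [KP] and Zywina, and all ranks up to 4 by Zywina [Zy]. Rank 0 is also known for special families of curves with complex multiplication (CM), notably those attached to self-dual canonical Hecke characters [Ro2, Ya, CL].

None of these results allows an arbitrary T. To my knowledge, it was not known that curves of rank 0 can have points of arbitrarily large prime order. The usual way of lowering the rank, quadratic twisting, destroys such points.

**Theorem 1.** *Let m | n be positive integers and T = ℤ/m × ℤ/n.*

*(a) There are elliptic curves E over number fields F with E(F) ≅ T, and they have infinitely many j-invariants. One can take [F:ℚ] ≤ C n⁴ log²(2n), with C an absolute constant.*

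*(b) For infinitely many d, the elliptic curves over fields of degree d with torsion subgroup T include curves of rank 0 and curves of positive rank.*

*(c) Suppose |T| is even, and let s ≥ 1. For infinitely many d, each of T, T × ℤ², …, T × ℤ^{2s} is the Mordell–Weil group of an elliptic curve over a field of degree d.*

**Corollary 2.** *A finite abelian group is the Mordell–Weil group of an elliptic curve over a number field if and only if it is generated by two elements. Every positive integer is the number of rational points of such a curve.*

The fields in (a) are explicit. For n ≥ 3, take any prime q ≡ 3 (mod 8) with q ≥ 3n⁴ log² n. Then the ray class field of ℚ(√−q) modulo n works for every m | n.

Our curves have CM defined over the base field, so the method gives only even ranks. It does not give the smallest possible degrees, and so does not replace the examples of [BBDN] in degree at most 4.

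**Notation.** Throughout, q > 3 is a prime with q ≡ 3 (mod 8). Put K = ℚ(√−q), τ = (1+√−q)/2 and O = ℤ[τ]. Then O^× = {±1}, the prime 2 is inert, and the class number h is odd. Let H be the Hilbert class field and K_N the ray class field modulo N.

For N ≥ 3, let Ψ_N be the set of homomorphisms ψ, from fractional ideals prime to N to ℂ^×, such that ψ((α)) = α for α ≡ 1 (mod N). It is a torsor under the characters of Gal(K_N/K), and Gal(ℚ̄/K) acts on it through the values.

The main ingredient is a simultaneous nonvanishing theorem.

**Theorem 3.** *If N ≥ 3 and q ≥ 3N⁴ log² N, then L(ψ,1) ≠ 0 for every ψ ∈ Ψ_N.*

We omit the Euler factors at primes dividing N. This does not affect vanishing at s = 1.

The idea of averaging over Galois conjugates is Rohrlich's [Ro1, Ro2]. Here the average is the value of a weight-one Eisenstein series near a cusp. We show that this series is not identically zero, and then apply a Liouville inequality. Part (c) uses the strategy of [KP] and [Zy], which combines 2-descent with prime values of linear forms, together with auxiliary primes as in [MR].

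## 2. Proof of Theorem 3

Note that q > N². Fix ψ ∈ Ψ_N. There is a character ε of (O/N)^×, the *type* of ψ, with ψ((α)) = ε(α)α for α prime to N. It satisfies ε(−1) = −1. The elements of Ψ_N of type ε are the h twists ψχ, where χ is a character of the class group.

### 2.1. Galois conjugates

The following lemma is essentially due to Rohrlich [Ro1]; see also [Ya, Proposition 3.2].

**Lemma 4.** *All elements of Ψ_N of a given type are conjugate under Gal(ℚ̄/K).*

*Proof.* Let Ω ⊃ K be the field generated by all roots of unity. The map σ ↦ ψ^σ/ψ is a homomorphism from Gal(ℚ̄/Ω) to the group of class characters.

Suppose it is not surjective. Then its image annihilates an ideal class of prime order p, and p is odd. Choose 𝔞 prime to N in this class and write 𝔞^p = (α). Then ψ(𝔞) ∈ Ω and ψ(𝔞)^p = ε(α)α, so X^p − α has a root in Ω.

Since 𝔞 is not principal, α is not a p-th power in K, so this polynomial is irreducible over K. Its root generates an abelian extension of degree p, which is normal and therefore contains μ_p. Thus [K(μ_p):K] divides both p and p−1. This gives μ_p ⊂ K, a contradiction. ∎

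The primitive character attached to ψ has the L-function of a weight-two newform f. Shimura [Sh, Theorem 1] proved that L(f,1) ≠ 0 implies L(f^σ,1) ≠ 0 for every σ ∈ Aut(ℂ). By Lemma 4, it therefore suffices to find σ ∈ Gal(ℚ̄/K) with

$$\sum_\chi L(\psi^\sigma\chi,1)\neq0. \tag{1}$$

### 2.2. An Eisenstein series

For an odd function φ: (ℤ/N)² → ℂ, let G_φ(z) be the value at s = 0 of the analytic continuation of

$$\sum_{(a,b)\ne(0,0)}\frac{\varphi(a,b)}{(az+b)\,|az+b|^{2s}}.$$

Put ζ = exp(2πi/N), X = exp(2πiz/N) and Φ(a,k) = Σ_{b mod N} φ(a,b)ζ^{kb}. By Hecke [He], G_φ is a holomorphic modular form of weight one on Γ(N), with expansion

$$G_\varphi=A+B-\frac{4\pi i}{N}\sum_{a,k\ge1}\Phi(a,k)X^{ak}, \tag{2}$$

where

$$A=2\sum_{b\ge1}\frac{\varphi(0,b)}b=\frac\pi N\sum_{b=1}^{N-1}\varphi(0,b)\cot\frac{\pi b}N,\qquad B=-\frac{2\pi i}N\sum_{a=1}^{N-1}\Phi(a,0)\Big(\frac12-\frac aN\Big).$$

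By the definition, transforming G_φ by an element of SL₂(ℤ) amounts to the corresponding linear substitution in φ. Hence G_φ = 0 implies G_{φ∘γ} = 0 for every γ ∈ SL₂(ℤ/N).

From now on take φ(a,b) = ε(aτ̄+b), where ε is extended by zero. Summing over χ selects the principal ideals, each of which has two generators. Therefore

$$\sum_\chi L(\psi\chi,1)=\frac h2\,G_\varphi(\tau). \tag{3}$$

**Lemma 5.** *G_φ is not identically zero.*

*Proof.* The primes dividing N are unramified in K, so some u ∈ (O/N)^× has norm −1. Multiplication by u on O/N ≅ (ℤ/N)² has determinant −1, and so does R(a,b) = (−a,b). Thus γ = u∘R lies in SL₂(ℤ/N), and φ∘γ = ε(u)·φ∘R.

If G_φ = 0, it follows that G_{φ∘R} = 0. Since Φ(−a,0) = −Φ(a,0), the constant terms of these two forms are A+B and A−B. Hence A = 0. But A is twice the value at 1 of the L-function of the odd Dirichlet character ε|ℤ, which is nonzero by Dirichlet's theorem. ∎

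### 2.3. The estimate

Write (N²/πi)G_φ = Σ_{j≥0} c_j X^j. By (2),

$$c_0=N\sum_{b=1}^{N-1}\varphi(0,b)\frac{\zeta^b+1}{\zeta^b-1}+\sum_{a=1}^{N-1}(2a-N)\Phi(a,0),\qquad c_j=-4N\sum_{ak=j}\Phi(a,k)\quad(j\ge1).$$

Since ζ^b − 1 divides N, these are algebraic integers. They lie in the cyclotomic field M generated by ζ and the values of ε. In every complex embedding, |c₀| ≤ 2N³ and |c_j| ≤ 4N²j for j ≥ 1.

Let c_J be the first nonzero coefficient, which exists by Lemma 5. The valence formula gives J ≤ |SL₂(ℤ/N)|/24 ≤ N³/24. So in every embedding

$$|c_J|\le N^5,\qquad |c_{J+k}|\le N^5k\quad(k\ge1). \tag{4}$$

Choose σ ∈ Gal(M/ℚ(ζ)) with |σc_J| maximal. Put D = [M:ℚ(ζ)], so that [M:ℚ] ≤ D(N−1). Then

$$1\le|\mathrm N_{M/\mathbb Q}(c_J)|\le|\sigma c_J|^D\,N^{5D(N-2)}.$$

Hence |σc_J| ≥ N^{10−5N}.

Both N and the order of ε are less than q. So q is unramified in M, and K ⊄ M. We may therefore extend σ to an element of Gal(ℚ̄/K). The type of ψ^σ is σε. Because σ fixes ζ, the coefficients of (N²/πi)G_{σφ} are the σc_j.

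At z = τ we have |X| = exp(−π√q/N) ≤ N^{−5N}, since π√3 > 5. By (4),

$$\Big|\sum_{k\ge1}\sigma(c_{J+k})X^k\Big|\le\frac{N^5|X|}{(1-|X|)^2}\le2N^{5-5N}<|\sigma c_J|.$$

Thus G_{σφ}(τ) ≠ 0. Applying (3) to ψ^σ gives (1), and Theorem 3 follows. ∎

## 3. Rank zero with prescribed torsion

We use the standard theory of complex multiplication [Si, Chapter II] and the following theorem.

**Theorem (Coates–Wiles, Arthaud, Rubin [CW, Ar, Ru]).** *Let F be a finite abelian extension of K. Let E/F have CM by O, and assume F(E_tors)/K is abelian. If L(E/F,1) ≠ 0, then E(F) is finite.*

Fix E₀/H with E₀(ℂ) = ℂ/O. The Galois group acts on its torsion K/O through Ô^× = ∏_ℓ O_ℓ^×, where O_ℓ = O ⊗ ℤ_ℓ. For N ≥ 3, the field K_N is generated over H by the x-coordinates of E₀[N], and the action induces an isomorphism

$$\operatorname{Gal}(K_N/H)\cong(O/N)^\times/\{\pm1\}. \tag{5}$$

Let V be a subgroup of (O/N)^× with −1 ∉ V. Let F_V ⊂ K_N be the fixed field of ±V, so that

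$$[F_V:\mathbb Q]=h\,[(O/N)^\times:V].$$

The absolute Galois group of F_V acts on E₀[N] through {±1} × V. Let E_V/F_V be the twist of E₀ by the first component of this action.

**Lemma 6.** *The Galois image of E_V/F_V in Ô^× is the full preimage U of V. If q ≥ 3N⁴ log² N, then E_V(F_V) is finite.*

*Proof.* Let N′ be a multiple of N, and let V′ ⊂ (O/N′)^× be the preimage of V. The image modulo N′ lies in V′, and by (5) it surjects onto ±V′/{±1}. Since −1 ∉ V′, it equals V′. This proves the first claim. It also shows that F_V(E_V[N′]) = K_{N′}, which is abelian over K.

Let ψ_E be the Hecke character of E_V over K_N. For a prime 𝔓 ∤ N of good reduction, ψ_E(𝔓) generates the ideal N_{K_N/K}𝔓 and acts on E_V[N] as Frobenius. That action is trivial, so ψ_E(𝔓) ≡ 1 (mod N). Hence ψ_E = ψ∘N_{K_N/K} for any ψ ∈ Ψ_N.

Deuring's theorem now gives, up to finitely many Euler factors that are finite and nonzero at s = 1,

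$$L(E_V/K_N,s)=\prod_{\psi\in\Psi_N}L(\psi,s)L(\bar\psi,s).$$

This is nonzero at s = 1 by Theorem 3. So E_V(K_N) is finite, and hence so is E_V(F_V). ∎

**Lemma 7.** *Let m | n. Suppose U = ∏ U_ℓ, where*

- *U_ℓ = 1 + nO_ℓ for each prime ℓ | n;*
- *for each prime ℓ ∤ n, some u ∈ U_ℓ has u − 1 ∈ O_ℓ^×.*

*Then E_V is isogenous over F_V to a curve E′_V with E′_V(F_V)_tors ≅ ℤ/m × ℤ/n.*

*Proof.* All of E_V[n] is rational. Put f = n/m, and let E′_V be the quotient by the subgroup generated by 1/f ∈ K/O. Its geometric torsion is K/Λ, where Λ = f⁻¹ℤ + ℤτ, and U acts by multiplication. We compute the fixed points one prime at a time.

If ℓ ∤ n, then Λ_ℓ = O_ℓ, and the second hypothesis shows that only 0 is fixed.

If ℓ | n, the class of z is fixed exactly when nzO_ℓ ⊂ Λ_ℓ. The largest O_ℓ-submodule of Λ_ℓ is O_ℓ. Indeed, if a+bτ and τ(a+bτ) both lie in Λ_ℓ, then b ∈ ℤ_ℓ, so aτ ∈ Λ_ℓ, and so a ∈ ℤ_ℓ. Thus z is fixed exactly when z ∈ n⁻¹O_ℓ.

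The rational torsion is therefore n⁻¹O/Λ ≅ ℤ/m × ℤ/n. ∎

The second hypothesis holds whenever U_ℓ = O_ℓ^×. For odd ℓ take u = −1. For ℓ = 2 take a lift of a generator of (O/2)^× = 𝔽₄^×.

**Proof of Theorem 1(a).** If n ≥ 3, put N₀ = n and V₀ = {1}. If n ≤ 2, put N₀ = 7n and

V₀ = {1} × {1,2,4} ⊂ (O/n)^× × (O/7)^×.

In both cases −1 ∉ V₀ and Lemma 7 applies; in the second case use u = 2 at ℓ = 7.

Take q ≥ 3N₀⁴ log² N₀. Isogenies preserve rank, so Lemmas 6 and 7 give E′_{V₀}(F_{V₀}) ≅ T. Different q give different CM fields, and hence different j-invariants.

By the prime number theorem modulo 8, we can take q ≪ N₀⁴ log² N₀. Since h ≪ √q log q, the degree is at most hN₀² ≪ n⁴ log²(2n). ∎

Corollary 2 follows immediately.

**Proof of Theorem 1(b).** Fix s ≥ 1 and a prime ℓ ≡ 1 (mod 2^s) not dividing N₀. Put N = N₀ℓ and take q ≥ 3N⁴ log² N. For 0 ≤ i ≤ s, consider the subgroup

V₀ × {u ∈ (O/ℓ)^× : the norm of u is a 2^i-th power in 𝔽_ℓ^×}

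of (O/N)^×. It does not contain −1. Its second factor has index 2^i and does contain −1. So Lemmas 6 and 7 apply. They give fields F_i and isogenous curves E_i, E′_i over F_i, where E_i has CM by O and rational n-torsion, and

$$[F_i:\mathbb Q]=2^i[F_0:\mathbb Q],\qquad E_i'(F_i)\cong T. \tag{6}$$

Put d = [F_s:ℚ]. Then T occurs with rank 0 in degree d.

By Northcott's theorem, an elliptic curve over a number field has only finitely many torsion points of bounded degree. In particular:

(∗) *Its torsion subgroup grows in only finitely many quadratic extensions.*

Write E′_{s−1} as y² = g(x). By Hilbert irreducibility, the fields F_{s−1}(√g(x₀)) with x₀ ∈ F_{s−1} include infinitely many quadratic extensions. Choose one in which the torsion does not grow. It has degree d, and the point (x₀, √g(x₀)) has infinite order. Since d ≥ 2^s and s is arbitrary, (b) follows. ∎

## 4. Every even rank

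**Proposition 8.** *Let F ⊃ K be a number field. Let E/F have CM by O, with E[2] ⊂ E(F). Then infinitely many quadratic twists of E have rank exactly 2 over F.*

**Proof of Theorem 1(c), assuming Proposition 8.** Here n is even, so the curves E_i above have rational 2-torsion. For 0 ≤ i ≤ s, start from F_{s−i} and apply Proposition 8 to E_{s−i} over i successive quadratic extensions. Each extension raises the rank by exactly 2. By (∗), we can choose them so that the torsion of the isogenous curve E′_{s−i} does not grow. By (6), this gives T × ℤ^{2i} in degree d = [F_s:ℚ]. Increasing s gives infinitely many d. ∎

The proof of Proposition 8 uses the following theorem, which is needed nowhere else.

**Theorem (Kai [Ka, Proposition 13.2]).** *Let F be a number field, and fix finitely many pairwise non-proportional binary linear forms over F. Let S be a finite set of primes containing a sufficiently large fixed finite set. For each v ∈ S, choose a nonempty open subset of F_v². Then some (a,b) ∈ F² lies in all these open sets, and the values of the forms at (a,b) generate distinct prime ideals of the ring O_{F,S} of S-integers.*

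This is the formulation in [Zy, §2], up to a linear change of variables.

### 4.1. Descent over 𝔽₄

The field F is totally complex, so archimedean places play no role. Identify E[2] with O/2 = 𝔽₄. Write the twists of E as

$$E^t:\quad ty^2=\prod_{\lambda\in\mathbb F_4^\times}(x-e_\lambda),$$

where (e_λ,0) corresponds to λ. For a field k ⊃ F, put

𝓗(k) = H¹(k,E[2]) = (k^×/k^{×2}) ⊗ 𝔽₄.

Write [a] for a⊗1, and 𝓗_v for 𝓗(F_v). A bar denotes conjugation on the factor 𝔽₄.

Extend the additive Hilbert symbol 𝔽₄-bilinearly to a form (ξ,η)_v on 𝓗_v, and put ⟨ξ,η⟩_v = (ξ,η̄)_v. The latter is a nondegenerate Hermitian form. The Weil pairing on 𝔽₄ is Tr(μλ̄), so the local Tate pairing is Tr⟨ , ⟩_v.

The Kummer map δ is O-linear. By local duality, W_v(t) = δ(E^t(F_v)) is therefore a *Lagrangian* 𝔽₄-subspace, meaning that it is its own orthogonal complement for ⟨ , ⟩_v.

Pairing with λ ≠ 0 gives a map pr_λ: 𝓗(k) → k^×/k^{×2}. It satisfies pr_λδ(x,y) = t(x−e_λ) for x ≠ e_λ.

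Define four linear forms L₀ = b and L_λ = a − e_λb for λ ≠ 0. If t = ∏_{λ∈𝔽₄} L_λ is nonzero, then P = (a/b, 1/b²) lies on E^t and

$$\delta(P)=\sum_{\lambda\in\mathbb F_4}\lambda[L_\lambda]. \tag{7}$$

Indeed, pr_λ of either side is the product of the two L_μ with μ ∉ {0,λ}.

Let c ∈ 𝓗(F) be the Kummer class of the point 1 ∈ E[2] on E. On E^t the same point has class c + [t].

At an odd prime v of good reduction for E, the space 𝓗_v is a Hermitian plane over 𝔽₄, so it has exactly three isotropic lines. If v(t) is even, then W_v(t) is the unramified line. If v(t) is odd, then W_v(t) = 𝔽₄(c+[t]). As c is unramified at v, the two square classes of odd valuation give the two ramified isotropic lines.

**Lemma 9.** *If v | 2, then W_v(t) is not stable under conjugation for some t ∈ F_v^×.*

*Proof.* Put D = [F_v:ℚ₂]. Then dim_{𝔽₄} W_v(t) = (D+2)/2. If W_v(t) is stable under conjugation, it has the form W₀ ⊗ 𝔽₄. In that case pr_λW_v(t) = W₀ has 𝔽₂-dimension (D+2)/2 for every λ ≠ 0. We find t and λ for which this dimension is at least D+1.

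An affine change of x merely permutes the twists. So we may assume that the roots are 0, 1, e, with e integral. Let λ correspond to e, and let t = ϖ be a uniformizer.

For each nonzero integral r, Hensel's lemma gives z in the maximal ideal 𝔪 with z(1−z)(1−ez) = ϖr². The point (x,y) = (1/z, r/z²) lies on E^ϖ. Modulo squares, its image under pr_λδ is

ϖ(x−e) ≡ x(x−1) ≡ 1−z.

Squaring is bijective on the residue field. So the elements 1−z represent all nontrivial classes of (1+𝔪^i)/(1+𝔪^{i+1}), for every odd i.

Choose representatives of an 𝔽₂-basis for each odd i < 2v(2). This gives D elements. Any nonempty product u of them has v(u−1) odd and less than 2v(2), so it is not a square. Thus they are independent modulo squares.

Finally, one of e and 1−e is a unit. So (0,0) or (1,0) contributes a further class, of odd valuation. ∎

### 4.2. Choosing local conditions

Let S be a finite set of primes containing those above 6 and those of bad reduction. Take it large enough that Kai's theorem applies to the L_λ and that O_{F,S} is a principal ideal domain.

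The classes in 𝓗(F) unramified outside S form the space R_S = O_{F,S}^× ⊗ 𝔽₄. By global duality, R_S embeds as a Lagrangian subspace of 𝓗_S = ⊕_{v∈S} 𝓗_v. Given t_v ∈ F_v^× for v ∈ S, put

W_S = ⊕_{v∈S} W_v(t_v),  Σ = R_S ∩ W_S.

For w ∉ S, let Σ^w consist of the elements of R_{S∪{w}} whose image in 𝓗_S lies in W_S. Since R_{S∪{w}} and W_S are Lagrangian in their respective spaces, the image of Σ^w in 𝓗_w is a Lagrangian line. Adjoining w to S therefore permits two operations.

- **Lowering.** Suppose Σ has nonzero image in 𝓗_w. Then the line is unramified and Σ^w = Σ. Any t_w of odd valuation lowers dim Σ by one.
- **Raising.** Suppose the line is ramified, as it must be if Σ has zero image in 𝓗_w. Choose t_w so that W_w(t_w) is this line. Then Σ is replaced by Σ^w, which contains it with codimension one.

Start with any local data that include a class from Lemma 9 and an odd valuation at some chosen odd prime v\*. By Chebotarev's theorem, we can lower repeatedly until Σ = 0. Then 𝓗_S = R_S ⊕ W_S.

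The subspace {ω ∈ W_S : ω̄ ∈ W_S} of W_S is proper, by Lemma 9. The group ⊕_{v∈S} F_v^×/F_v^{×2} spans 𝓗_S. So it contains an element θ = θ_R + θ_W, with θ_R ∈ R_S and θ_W ∈ W_S, such that the conjugate of θ_W is not in W_S.

By Dirichlet's theorem for ray classes, some π ∈ F^× has image θ and generates a prime w of O_{F,S}. Then η = [π] − θ_R lies in Σ^w and is ramified at w. Raise at w, and then raise at a new prime where η is locally trivial.

Now dim Σ = 2, we have η ∈ Σ, and η̄ ∉ W_{v₁}(t_{v₁}) for some v₁ ∈ S. As this local space is Lagrangian, it contains an ω with (η,ω)_{v₁} ≠ 0. Thus

β = ( · , ω)_{v₁}

is a nonzero linear functional on Σ.

Choose v₂ ∉ S at which a generator of ker β is locally nontrivial. Adjoin v₂ to S with t_{v₂} = 1, which does not change Σ. Let ϖ be a uniformizer at v₂, and put

α = ( · , [ϖ])_{v₂}.

Then α is nonzero on ker β, so **(α,β): Σ → 𝔽₄² is injective.**

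### 4.3. Proof of Proposition 8

For each v ∈ S, choose P_v ∈ E^{t_v}(F_v) outside E[2], with δ(P_{v₁}) = ω and δ(P_v) = 0 for v ≠ v₁. Put (a_v,b_v) = (x(P_v),1), except that at v₂ we multiply both entries by ϖ.

By Kai's theorem, there is (a,b) ∈ F² such that the four values L_λ = L_λ(a,b) generate distinct primes 𝔭_λ of O_{F,S}, and have the same square classes as L_λ(a_v,b_v) at every v ∈ S. Put t = ∏ L_λ. For each v ∈ S we then have, using (7):

- [t] = [t_v];
- Σ_λ λ[L_λ] = δ(P_v);
- [L₀] = [ϖ] if v = v₂, and [L₀] = 0 otherwise.

For η′ ∈ Σ, define y_λ(η′) = (η′,[L_λ])_{𝔭_λ}. By Hilbert reciprocity,

$$y_\lambda(\eta')=\sum_{v\in S}(\eta',[L_\lambda])_v.$$

Hence y₀ = α and Σ_λ λy_λ = β. So the map **y** = (y_λ): Σ → 𝔽₄⁴ is injective, with two-dimensional image.

Let Sel be the 2-Selmer group of E^t/F. Let **x** = (x_λ): Sel → 𝔽₄⁴ record the valuations at the four primes 𝔭_λ.

The map **x** is injective. Indeed, suppose **x**(ξ) = 0. Then ξ ∈ Σ. At each 𝔭_λ the class ξ is unramified and lies on a ramified line, so it vanishes there. Thus **y**(ξ) = 0, and ξ = 0.

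For ξ ∈ Sel and η′ ∈ Σ, the pairing ⟨ξ,η′⟩_v vanishes away from the 𝔭_λ, because both classes lie in W_v(t). Reciprocity gives

$$\sum_\lambda x_\lambda(\xi)\,\overline{y_\lambda(\eta')}=0.$$

So **x**(Sel) is orthogonal to a two-dimensional subspace of 𝔽₄⁴, and dim_{𝔽₄} Sel ≤ 2.

On the other hand, c+[t] and the class (7) come from points of E^t(F). Their images under **x** are (1,1,1,1) and (λ)_{λ∈𝔽₄}, which are independent. Hence E^t(F)/2E^t(F) has dimension 2 over 𝔽₄, that is, dimension 4 over 𝔽₂. Since E^t has full rational 2-torsion, its rank is 4 − 2 = 2.

Finally, t has odd valuation at v\*, which was an arbitrary odd prime. So there are infinitely many such twists. ∎
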